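# Sharpness for Poisson random graphs from Harris' inequality and one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggionato and Mimun proved that the phase transition is sharp in the random connection model and the Miller–Abrahams model with bounded edges. We give a short proof that needs none of their regularity assumptions. Subcritical exponential decay and the supercritical linear lower bound both follow from one inequality: an exponential moment of the cluster size at a reduced density is at most the reciprocal of its generating function at the original density. This inequality is proved by induction on graph distance, using Harris' inequality.

## 1. Introduction

### The model and the theorem

Let $\nu$ be a probability measure on a Borel set $M\subset\mathbb R$ of *marks*. Put $X=\mathbb R^d\times M$ and $\rho=\mathrm{Leb}\otimes\nu$. Let $\varphi:X^2\to[0,1]$ be measurable, symmetric and invariant under translations of $\mathbb R^d$. Assume that, for some $V\in(0,\infty)$,
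$$
\int_{\mathbb R^d}\varphi\big((0,a),(z,b)\big)\,dz\le V\qquad\text{for all }a,b\in M. \tag{1}
$$

Take a Poisson process on $X$ with intensity $\lambda\rho$, where $\lambda>0$, and add a vertex at the origin with an independent mark of law $\nu$. Join each pair of vertices $x,y$ independently with probability $\varphi(x,y)$. Write $\mathbb P_\lambda$ for the law of this graph and $\mathcal C$ for the cluster of the origin. Set
$$
\theta(\lambda)=\mathbb P_\lambda(|\mathcal C|=\infty),\qquad \lambda_c=\inf\{\lambda>0:\theta(\lambda)>0\}.
$$
The function $\theta$ is nondecreasing. Bounded regions contain finitely many vertices, so $\theta(\lambda)=\mathbb P_\lambda(0\leftrightarrow\infty)$. We write $0\leftrightarrow S_n$ if $\mathcal C$ contains a vertex $(z,a)$ with $\|z\|_\infty\ge n$.

**Theorem.** *Assume (1).*

**(a)** *If $\lambda<\lambda_c$, then $\mathbb E_\lambda[e^{t|\mathcal C|}]<\infty$ for some $t>0$. If moreover all edges have length at most a constant $R$, there is $c=c(\lambda)>0$ such that*
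$$
\mathbb P_\lambda(0\leftrightarrow S_n)\le e^{-cn}\qquad\text{for all }n\in\mathbb N .
$$

**(b)** *If $\lambda>\lambda_c$, then*
$$
\theta(\lambda)\ge\frac{\lambda-\lambda_c}{V\lambda^2}.
$$
*Consequently there is $C>0$ such that $\theta(\lambda)\ge C\min\{\lambda-\lambda_c,1\}$ for all $\lambda>\lambda_c$.*

The models of Faggionato and Mimun [FM] correspond to the following choices of $\varphi((z,a),(z',b))$:

- the random connection model: $g(|z-z'|)$, where $g$ has bounded support;
- the Miller–Abrahams model: $\mathbf 1\{|z-z'|+|a|+|b|+|a-b|\le\zeta\}$;
- the Boolean model: $\mathbf 1\{|z-z'|\le a+b\}$, with $M\subset[0,\infty)$ bounded.

In each case edges have length at most some $R$, so (1) holds with $V$ the volume of a ball of radius $R$. The theorem therefore gives Theorems 1 and 2 of [FM], without their piecewise continuity ("goodness") hypotheses.

One point of the original statement needs correcting. The supercritical bound is printed in [FM] as $\theta(\lambda)\ge C(\lambda-\lambda_c)$ for all $\lambda>\lambda_c$, which is impossible for large $\lambda$ because $\theta\le1$. What is proved there (Section 3.3) is this bound on each bounded interval $(\lambda_c,\Lambda]$. Part (b) gives it with the explicit constant $C=1/(V\Lambda^2)$.

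### Previous proofs

Sharpness for lattice percolation is due to Menshikov [M] and Aizenman and Barsky [AB]. Short proofs were found by Duminil-Copin and Tassion [DT] and by Vanneuville [V]. For the models above, the main existing approaches are the following.

1. **Decision trees.** [FM] discretise space, apply the OSSS inequality, take the continuum limit of connection probabilities and their derivatives, and analyse a family of differential inequalities. Caicedo and Kolesnikov [CK] use discretisation and OSSS to treat certain models with unbounded weights.

2. **The Aizenman–Barsky method.** Caicedo and Dickson [CD] and Chebunin and Last [CL] treat marked models by differential inequalities. The results of [CL] include subcritical exponential moments and a mean-field lower bound, under a second moment condition weaker than (1).

3. **The Duminil-Copin–Tassion method.** This was adapted to the Boolean model by Ziesche [Z], to the random connection model by Küpper and Penrose [KP], and to marked models by Küpper [K]. The proof in [KP] defines an auxiliary critical point through a functional on thinning functions. It uses the Mecke equation, a stopping-set lemma and the Margulis–Russo formula.

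4. **Vanneuville's method.** [V] shows that percolation conditioned on the cluster avoiding a ghost field stochastically dominates percolation at a lower density. The proof bounds conditional pivotal probabilities along an edge-by-edge exploration. Higgs [Hi] transfers this to unmarked models with monotone $g$. He represents them as site percolation on a much denser random graph, and shows by discretisation that this graph is asymptotically transitive.

### What is new

The new contribution is the proof, specifically the induction in Proposition 3. It works directly in the continuum and in infinite volume, for all the models at once. It uses no discretisation, differential inequality, pivotal points, stopping sets or conditioned measures. Its only inputs are Harris' inequality and the elementary Poisson facts in Section 2.

The idea of reducing the density by the factor $\mathbb E[s^{|\mathcal C|}]$, and of deducing both halves of the theorem from that one comparison, is Vanneuville's. In the settings of [V] and [Hi], the one-root form of Proposition 3 follows from their stochastic domination results. Our observation is that the reciprocal inequality, once stated for arbitrary roots and intensities, can serve as its own induction hypothesis. The domination theorem and its transfer to the continuum are then unnecessary.

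## 2. Standard tools

A *configuration* is a collection of points of $X$, with repeated points counted as distinct vertices. We write $A+y$ for $A$ with the point $y$ added. "Decreasing" is meant in the weak sense.

**Thinning** [LP, Chapter 5]. Select each point $y$ of a Poisson process of intensity $\mu$ independently with probability $p(y)$. The selected and the unselected points form independent Poisson processes, of intensities $p\mu$ and $(1-p)\mu$.

**Finite Poisson processes** [LP, Chapter 3]. If $B$ is Poisson with finite intensity $\kappa$ and $u\ge0$ is measurable, then
$$
E[u(B)]=e^{-\kappa(X)}\sum_{k\ge0}\frac1{k!}\int u(\{y_1,\dots,y_k\})\,\kappa(dy_1)\cdots\kappa(dy_k).
$$
Two identities can be read off from this series. If $q>0$ and $B_q$ is Poisson with intensity $q\kappa$, then
$$
E[u(B_q)]=\frac{E[q^{|B|}u(B)]}{E[q^{|B|}]}. \tag{2}
$$
If $w:X\to[0,1]$ is measurable, then
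$$
E\prod_{y\in B}w(y)=\exp\Big(-\int(1-w)\,d\kappa\Big). \tag{3}
$$

**Harris' inequality** ([Ha]; [LP, Theorem 20.4]). Let $u,v$ be bounded measurable decreasing functions, either of a countable family of independent Bernoulli variables or of a Poisson process with $\sigma$-finite intensity. Then $E[uv]\ge E[u]\,E[v]$.

## 3. The reciprocal inequality

In this section $s\in(0,1)$ is fixed, $\mu$ is any measure on $X$ bounded by a multiple of $\rho$, and $A$ is any finite configuration, whose points we call *roots*.

Let $\eta$ be Poisson with intensity $\mu$. Join each pair of vertices $x,y$ of $\eta\cup A$ independently with probability $\varphi(x,y)$, and write $\mathbf E_\mu$ for the expectation. Let $C(A)$ be the set of vertices connected to $A$, including $A$ itself. Let $C_n(A)$ be the set of vertices at graph distance less than $n$ from $A$, so that $C_0(A)=\emptyset$. Define
$$
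F_\mu(A)=\mathbf E_\mu\big[s^{|C(A)|}\big],\qquad G^n_\mu(A)=\mathbf E_\mu\big[s^{-|C_n(A)|}\big],
$$
with the conventions $s^\infty=0$ and $s^{-\infty}=\infty$. We abbreviate $F_\mu(\{y\})$ to $F_\mu(y)$. Note that $F_\mu(\emptyset)=1$. Deleting vertices can only shrink clusters, so by thinning $F_{\mu'}\ge F_\mu$ whenever $\mu'\le\mu$.

**Lemma 1 (adding a root).** *For every $y\in X$,*
$$
F_\mu(A)\,F_\mu(y)\le F_\mu(A+y)\le F_\mu(A).
$$

*Proof.* Build the graph with roots $A+y$. Compute $C(A)$ in the subgraph without $y$, and $C(y)$ in the subgraph without $A$. Following a path from its last visit to a root shows that $C(A+y)=C(A)\cup C(y)$. Hence
$$
s^{|C(A)|}\,s^{|C(y)|}\le s^{|C(A+y)|}\le s^{|C(A)|}.
$$
Given $\eta$, the two factors on the left are decreasing functions of the independent edges. Their conditional expectations are decreasing functions of $\eta$. Take expectations and apply Harris' inequality, first to the edges and then to $\eta$. ∎

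The next lemma is the usual first step of a breadth-first search; compare [CL, Section 5].

**Lemma 2 (removing the roots).** *Let $p(y)=1-\prod_{x\in A}(1-\varphi(x,y))$ and $\mu'=(1-p)\mu$. Let $B$ be Poisson with intensity $p\mu$, a finite measure. Then*
$$
F_\mu(A)=s^{|A|}\,E\big[F_{\mu'}(B)\big],\qquad G^{n+1}_\mu(A)=s^{-|A|}\,E\big[G^n_{\mu'}(B)\big].
$$

*Proof.* The measure $p\mu$ is finite by (1), since $p\le\sum_{x\in A}\varphi(x,\cdot)$. Realise $B$ as the set of points of $\eta$ adjacent to $A$. By thinning, $B$ and $\eta\setminus B$ are independent Poisson processes of intensities $p\mu$ and $\mu'$. This splitting does not involve the edges inside $\eta$. So, given $B$, the graph induced on $\eta$ is the model with roots $B$ and intensity $\mu'$.

A shortest path from $A$ to a vertex of $\eta$ steps first to $B$ and never returns to $A$. Therefore
$$
|C(A)|=|A|+|C(B)|,\qquad |C_{n+1}(A)|=|A|+|C_n(B)|,
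$$
where $C(B)$ and $C_n(B)$ are computed in the graph on $\eta$. Both identities follow. ∎

**Proposition 3 (reciprocal inequality).** *Let $q\in(0,1)$, and suppose that $F_\mu(y)\ge q$ for all $y\in X$. Then, for every finite $A$,*
$$
\mathbf E_{q\mu}\big[s^{-|C(A)|}\big]\le\frac1{\mathbf E_\mu\big[s^{|C(A)|}\big]}.
$$

*Proof.* By monotone convergence it suffices to show that $G^n_{q\mu}(A)\le 1/F_\mu(A)$ for all $n$. We use induction on $n$, simultaneously for all $A$ and all $\mu$ satisfying the hypothesis. For $n=0$ the left side is $1$, and the claim holds.

For the inductive step, take $p,\mu',B$ as in Lemma 2 and put $f=F_{\mu'}$. Since $\mu'\le\mu$, the measure $\mu'$ also satisfies the hypothesis. By Lemma 1, for every finite configuration $D$ and every $y$,
$$
q\,f(D)\le f(D+y)\le f(D).
$$
This says that *both $f(D)$ and $q^{|D|}/f(D)$ are decreasing in $D$*. Both are positive and equal $1$ at $D=\emptyset$, so they are bounded. Their product is $q^{|D|}$, and Harris' inequality gives
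$$
E\big[f(B)\big]\;E\big[q^{|B|}/f(B)\big]\le E\big[q^{|B|}\big].
$$
Let $B_q$ be Poisson with intensity $qp\mu$. By (2), the last inequality is exactly
$$
E\Big[\frac1{f(B_q)}\Big]\le\frac1{E[f(B)]}. \tag{4}
$$
Now apply, in turn, Lemma 2 for $q\mu$, the induction hypothesis for $\mu'$, inequality (4), and Lemma 2 for $\mu$:
$$
G^{n+1}_{q\mu}(A)=s^{-|A|}E\big[G^n_{q\mu'}(B_q)\big]
\le s^{-|A|}E\Big[\frac1{f(B_q)}\Big]
\le\frac1{s^{|A|}E[f(B)]}=\frac1{F_\mu(A)}. \qquad ∎
$$

## 4. Proof of the theorem

Both parts come from the following statement, valid for every $\lambda>0$:
$$
\text{if }\ 0<q<e^{-\lambda V\theta(\lambda)},\ \text{ then }\ \mathbb E_{q\lambda}\big[s^{-|\mathcal C|}\big]\le 1/q\ \text{ for some }s\in(0,1). \tag{5}
$$

To prove (5), take $\mu=\lambda\rho$. By translation invariance, $F_\mu(y)$ depends only on the mark of $y$. The $\nu$-average of $1-F_\mu(y)$ over this mark is
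$$
m(s)=1-\mathbb E_\lambda\big[s^{|\mathcal C|}\big].
$$
Fix $x\in X$ and apply Lemma 2 with $A=\{x\}$. By Lemma 1, $F_{\mu'}(B)\ge F_\mu(B)\ge\prod_{y\in B}F_\mu(y)$. So (3) and (1) give
$$
F_\mu(x)\ge s\exp\Big(-\lambda\int\varphi(x,y)\big(1-F_\mu(y)\big)\,\rho(dy)\Big)\ge s\,e^{-\lambda Vm(s)}. \tag{6}
$$
As $s\uparrow1$ we have $m(s)\to\theta(\lambda)$, so the right side of (6) exceeds $q$ for some $s<1$. For this $s$, Proposition 3 gives $\mathbf E_{q\mu}[s^{-|C(x)|}]\le 1/F_\mu(x)\le1/q$ for every $x$. Taking $x=(0,a)$ and averaging over the mark $a$ proves (5).

**Proof of (a).** Let $\lambda<\lambda_c$ and choose $\lambda_1\in(\lambda,\lambda_c)$. Since $\theta(\lambda_1)=0$, we may apply (5) at density $\lambda_1$ with $q=\lambda/\lambda_1$. This gives $\mathbb E_\lambda[s^{-|\mathcal C|}]\le 1/q$ for some $s\in(0,1)$, which is the required exponential moment.

If edges have length at most $R$, then $0\leftrightarrow S_n$ forces $|\mathcal C|\ge n/R$. For $n\ge1$ it also forces the origin to have a neighbour. Given its mark, the degree of the origin is Poisson with mean at most $\lambda V$. With Markov's inequality, we get
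$$
\mathbb P_\lambda(0\leftrightarrow S_n)\le\min\big\{q^{-1}s^{n/R},\ 1-e^{-\lambda V}\big\},\qquad n\ge1.
$$
The first bound is at most $s^{n/(2R)}$ for all but finitely many $n$. The second is strictly less than $1$ and handles the remaining $n\ge1$. So $\mathbb P_\lambda(0\leftrightarrow S_n)\le e^{-cn}$ for all $n\ge1$ if $c>0$ is small enough. The case $n=0$ is trivial.

**Proof of (b).** By (5), $\theta(q\lambda)=0$ whenever $0<q<e^{-\lambda V\theta(\lambda)}$. Hence $\lambda e^{-\lambda V\theta(\lambda)}\le\lambda_c$, and so
$$
\lambda V\theta(\lambda)\ge1-e^{-\lambda V\theta(\lambda)}\ge1-\frac{\lambda_c}{\lambda}.
$$
This is the first bound. The second follows with $C=1/(V(\lambda_c+1)^2)$, directly for $\lambda\le\lambda_c+1$ and by monotonicity of $\theta$ for larger $\lambda$. ∎
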